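\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\upto}{{\upharpoonright}}
\newcommand{\lr}{\leq_{LR}}
\newcommand{\nlr}{\not\leq_{LR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mass}{mass}

\title{The c.e.\ LR degrees are not dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite[Question 9.12]{MN}, Miller and Nies ask whether the LR
degrees of the computably enumerable (c.e.) sets are dense. We show
that they are not.

\subsection{LR reducibility on the c.e.\ sets}

We first recall the terms in which the question is posed. For
background, see \cite{Nbook}.

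\begin{notation}
  \begin{itemize}
  \item Subsets of $\omega$ are identified with elements of
    $2^\omega$, and $\sigma\prec X$ means that $\sigma$ is an initial
    segment of $X$.
  \item $K^X$ is prefix-free complexity relative to $X$, defined from
    an optimal oracle machine $\mathbb{U}$.
  \end{itemize}
\end{notation}

\begin{definition}[Nies \cite{N05}]
  $X\lr Y$ if every sequence that is Martin-L\"of random relative to
  $Y$ is Martin-L\"of random relative to $X$. The equivalence classes
  of this preorder are the \emph{LR degrees}. An LR degree is
  \emph{c.e.} if it contains a c.e.\ set.
\end{definition}

Turing reducibility implies LR reducibility, and the least LR degree
consists of the $K$-trivial sets \cite{N05}. The c.e.\ Turing degrees
are dense by Sacks's theorem \cite{Sacks}, and they form an upper
semilattice. Barmpalias, Lewis and Soskova \cite{BLSo} carried several
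techniques from that structure over to the c.e.\ LR degrees. The best
earlier result on density is the following.

\begin{theorem}[Barmpalias, Lewis and Stephan \cite{BLSt}]\label{weak}
  Suppose that $B<_{LR}A$ and that the LR degrees of $B$ and $A$ have
  Turing comparable c.e.\ members. Then there is a c.e.\ set $C$ with
  $B<_{LR}C<_{LR}A$.
\end{theorem}

In particular, the c.e.\ LR degrees are upward and downward dense.
Barmpalias \cite{B10} showed that they have no minimal pair.
Diamondstone \cite{D12} showed that any two low sets have a low c.e.\
upper bound under $\lr$, so $X\oplus Y$ can be far from a least upper
bound of $X$ and $Y$.

In their survey \cite[Section 4]{BL}, Barmpalias and Li list density
as open, together with two related problems. One is whether the
comparability hypothesis of Theorem~\ref{weak} ever fails for c.e.\
sets $B<_{LR}A$. The other is to find two c.e.\ sets with no least
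upper bound in the c.e.\ LR degrees. Our construction settles these as
well.

\subsection{Covering}

Kjos-Hanssen \cite{KH} characterized $\lr$ by the covering of
effectively open sets. We need a discrete form of his result.

\begin{definition}
  A \emph{weight} is a computable function $w$ from $\omega$, or from
  $2^{<\omega}$, to the nonnegative rationals. We write $w(S)$ for
  $\sum_{n\in S}w(n)$.
\end{definition}

For a string $\sigma$, let $D(\sigma)$ be the set of $p$ such that
$\mathbb{U}^\sigma(p)$ halts within $|\sigma|$ steps, and this holds
for no proper initial segment of $\sigma$. As usual, a computation on
$p$ takes at least $|p|$ steps. Then
$r(\sigma)=\sum_{p\in D(\sigma)}2^{-|p|}$ is a weight, and
\[
\sum_{\sigma\prec X}r(\sigma)\leq 1\quad\text{for every $X$.}
\]
The next theorem restates results of Kjos-Hanssen, Miller and Solomon
\cite{KMS}, who proved that $X\lr Y$ if and only if
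$K^Y\leq K^X+O(1)$.

\begin{theorem}\label{cover}
  The following are equivalent.
  \begin{enumerate}
  \item $X\lr Y$.
  \item For every weight, every $X$-c.e.\ set of finite weight is
    contained in a $Y$-c.e.\ set of finite weight.
  \item Some $Y$-c.e.\ set $H$ with $r(H)<\infty$ contains every
    initial segment of $X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (1), and let $S$ be $X$-c.e.\ with $w(S)<\infty$. By the
  coding theorem relative to $X$ and the inequality
  $K^Y\leq K^X+O(1)$, there is a rational $c>0$ with
  $2^{-K^Y(n)}>c\,w(n)$ for all $n\in S$. The set of all $n$ that
  satisfy this inequality is $Y$-c.e.\ and has weight at most $1/c$.
  This gives (2), of which (3) is a special case.

  Assume (3). The requests $(\mathbb{U}^\sigma(p),|p|)$, for
  $\sigma\in H$ and $p\in D(\sigma)$, form a $Y$-c.e.\ set of finite
  weight. The Kraft--Chaitin theorem gives $K^Y\leq K^X+O(1)$.
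\end{proof}

\begin{definition}
  An \emph{operator} $U$ computably assigns to each string $\sigma$ a
  set $U^\sigma\subseteq[0,|\sigma|)$, monotonically in $\sigma$. We
  let $U^X=\bigcup_{\sigma\prec X}U^\sigma$. To \emph{cut off} $U$ at
  $w$-weight $k$ is to replace each $U^\sigma$ by $U^\tau$, where
  $\tau$ is the longest initial segment of $\sigma$ with
  $w(U^\tau)\leq k$.
\end{definition}

Fix an effective list of operators in which, for each $X$, every
$X$-c.e.\ subset of $\omega$ appears as some $U^X$. Cutting off does
not change $U^X$ if $w(U^X)\leq k$. For strings of length at most $s$,
it uses only the values of $w$ below $s$.

\subsection{Confirmation gives an empty interval}

Montalb\'an and Slaman \cite{MS} used covering as a means of
confirmation, in their proof that no $K$-trivial set is random for a
continuous measure. Before taking a costly step, their construction
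puts some measure into a set enumerated from the unknown oracle and
waits for the cover to follow. The step is then charged to the cover,
whose measure is bounded. We use this idea to pay for changes in a set
$B$ that are never matched by changes in $A$.

Suppose that $B\lr C\lr A$. We try to show $A\lr C$ by assigning small
$C$-enumerated weights, called \emph{atoms}, to the apparent initial
segments of $A$. When $A$ changes, some atoms become obsolete. If $C$
changes and so disposes of them, the attempt continues. If they
accumulate, we wait for $A$ to confirm them and pass them to another
attempt of the same kind, and so on through $L$ attempts.

Each attempt starts by setting aside a \emph{deposit}: weight
enumerated from $B$, which $C$ must cover before any atom appears.
Since $C$'s cover is bounded, few atoms can pass through all $L$
attempts. At the end of an attempt we try to remove its deposit by
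changing $B$, and the confirmed atoms pay for the change. If too much
other $B$-weight has appeared in the meantime, the deposit has to
stay. In that case we use the weight towards showing $C\lr B$, and we
reuse it for later deposits.

The nesting of attempts comes from the decanter and golden run methods
of \cite{DHNS,N05}. Our way of bounding the atoms for all oracles at
once follows the hungry sets of \cite{HNS}. The diagonalization
against $\lr$ is the usual one, as in \cite{BLSo}.

\section{The Main Theorem}

\begin{theorem}\label{main}
  There are c.e.\ sets $A$, $B$ and $E$ such that
  \begin{enumerate}
  \item $B\lr A$ and $E\leq_T A$;
  \item $E\nlr B$ and $A\nlr B\oplus E$;
  \item if $C$ is c.e.\ and $B\lr C\lr A$, then $C\lr B$ or $A\lr C$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Along with the three sets we build weights $\beta$ and $w$ on
  $\omega$, whose values at $s$ are fixed at stage $s$. Some numbers
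  will be declared $P$-tokens, $N$-tokens or atoms, and $w$ is $0$ on
  all other numbers. We also build sets $\Lambda^Z$ of atoms,
  uniformly c.e.\ in $Z$.

  Let $U,V,W$ range over operators, $C$ over enumerations of c.e.\
  sets, and $k$ over positive integers. In each requirement below, $V$
  and $W$ are cut off at $w$-weight $k$, and $U$ is cut off at
  $\beta$-weight $k$. The index $e$ codes a tuple $(C,U,W,k)$.
  \begin{itemize}
  \item[$P_{V,k}$:] Some $P$-token is outside $E\cup V^B$.
  \item[$N_{V,k}$:] Some $N$-token is outside $A\cup V^{B\oplus E}$.
  \item[$R_e$:] If $\omega\setminus B\subseteq U^C$ and
    $\Lambda^C\subseteq W^A$, then $C\lr B$ or $A\lr C$.
  \end{itemize}

  We write $A_s,B_s,E_s$ for the sets at the beginning of stage $s$.
  Whatever we enumerate at stage $s$ will be an interval $[t,s]$. At
  stage $s$, a stage $t\leq s$ is \emph{live} if $t\notin B_s$. In that
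  case $B_s\upto t=B_t\upto t$.

  At the beginning of stage $s$, let $t$ be the greatest live stage
  below $s$, or $-1$ if there is none. \emph{Attach} to $s$ the strings
  $B_s\upto j$ for $t<j\leq s$, and let $b(s)$ be their total
  $r$-weight. The strings attached to the live stages are exactly the
  initial segments of $B_s\upto s$, each occurring once. So the live
  stages always have $b$-weight at most $1$. We set $\beta(s)=b(s)$,
  except that one action below adds \emph{extra weight} to $\beta(s)$.

  \medskip
  {\bf The stack.} Fix a computable list of \emph{jobs}. It contains
  each requirement once. It also contains, for each $e$ and $x$, a
  \emph{task} $T_{e,x}$ that occurs infinitely often, and only after
  $R_e$.

  We keep a finite stack of \emph{modules}. A \emph{node} is a module
  assigned to a job. A \emph{call} is either a \emph{supply} or a
  \emph{run}, and it belongs to some $R_e$. Calling a module means
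  putting it on top of the stack. A call that \emph{returns} leaves the
  stack.

  A module \emph{requires attention} if one of its instructions below
  applies. At stage $s$, the lowest such module removes all modules
  above it and carries out the first instruction that applies. If no
  module requires attention and there are $d$ nodes on the stack, we
  put a new node for job number $d$ on top.

  The \emph{span} of a module is the interval of stages from its
  \emph{start}, when it is put on the stack, up to and including the
  stage at which it leaves. Its \emph{mass} is the $\beta$-weight of
  the live stages in its span so far. A module that never leaves is
  \emph{permanent}.

  \medskip
  {\bf Action of a node for $P_{V,k}$ or $N_{V,k}$.} Let $u$ be its
  start and $s$ the current stage.
  \begin{enumerate}
  \item If it has no token, it takes $s$ as its token (a $P$-token or
    an $N$-token, respectively) and sets $w(s)=2^{-u}$.
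  \item If it is a $P$-node whose token $t$ is in $V^{B_s\upto s}$, it
    enumerates $[t,s]$ into both $A$ and $E$, and gives up the token.
  \item If it is an $N$-node whose token $t$ is in
    $V^{(B_s\oplus E_s)\upto s}$, it enumerates $[t,s]$ into $A$ only,
    and gives up the token.
  \end{enumerate}

  \medskip
  {\bf Action of a node for $R_e$.} Let $t$ be its start. It sets
  $\eps=2^{-t}/k$ and chooses positive integers $L$ and $M$ with
  \begin{equation}\label{param}
    \frac{2(k+2)}{L\eps}\leq 2^{-t}
    \qquad\text{and}\qquad
    (1-2^{-L})^M\leq 2^{-t-2}.
  \end{equation}
  The node itself counts as a call of $R_e$, namely a supply of level
  $M$ with target $\infty$. Together with the calls of $R_e$ made while
  it is on the stack, it forms a \emph{strategy}. All these calls use
  the same $\eps,L,M$.

  \medskip
  {\bf Action of a supply} of \emph{level} $m\leq M$ with
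  \emph{target} $y$.
  \begin{enumerate}
  \item If $m=0$, it adds extra weight $y$ to $\beta(s)$ and returns.
  \item If $m>0$, it returns as soon as its mass is at least $y$.
  \end{enumerate}

  \medskip
  {\bf Action of a run} of \emph{level} $m$, \emph{height} $h$ and
  \emph{target} $y$, where $1\leq m\leq M$ and $0\leq h\leq L$. Runs
  are called by task nodes, as described below. The \emph{owner} of a
  run is the nearest supply of $R_e$ beneath it, which will have level
  $m$.

  Suppose $h=0$. The start $z$ of the run is declared an atom, with
  $w(z)=y$, and the run \emph{holds} $z$. Let $\sigma$ be the current
  guess of the calling node. We put $z$ into $\Lambda^Z$ if and only if
  \begin{equation}\label{atom}
    \sigma\prec Z\quad\text{and}\quad
    [0,z)\setminus B_z\subseteq U^{Z\upto s}
    \text{ for some $s$ in the span of the run.}
  \end{equation}
  The run returns as soon as $z\in W^{A_s\upto s}$. Its
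  \emph{certificate} is then $\{z\}$.

  Suppose $h>0$.
  \begin{enumerate}
  \item The run first calls a supply of level $m-1$ with target
    $\eps y$. When that supply returns, the stages in its span that are
    then live form the \emph{deposit} of the run. The deposit has
    $\beta$-weight at least $\eps y$.
  \item From then on, task nodes may \emph{deliver} atoms to the run,
    each for some string $\tau$. The run \emph{holds} all these atoms.
    At stage $s$, consider those that lie in $W^{A_s\upto s}$ and were
    delivered for strings $\tau\not\prec A_s$. If their $w$-weight is
    at least $y/2$, the run returns, with this set as its
    \emph{certificate}. If in addition its mass is at most $2\eps y$,
    it enumerates its span into $B$ as it returns.
  \end{enumerate}

  \medskip
  {\bf Action of a node for $T_{e,x}$.} Let $u$ be its start. The node
  \emph{serves} the nearest call $G$ of $R_e$ beneath it. It does
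  nothing if $x>u$ or if $G$ is a run of height $0$. Otherwise its
  instructions are as follows.
  \begin{enumerate}
  \item If it has no guess, or its guess differs from $C_s\upto u$, it
    takes $\sigma=C_s\upto u$ as its new \emph{guess}.
  \item If it wants a run and has none on the stack, it calls one.
  \item If it has a run on the stack but no longer wants one, it
    removes the run.
  \end{enumerate}
  It remains to say when the node wants a run, and which run it calls.
  Let $g$ be the stage at which the current guess $\sigma$ was made.

  \emph{Suppose $G$ is a supply}, of level $m$ and with start $t$. The
  node works for $\tau=\sigma\upto x$. The \emph{credit} of $\tau$ at
  $G$ is the $\beta$-weight of the live stages that lie in the spans of
  runs called for $\tau$ by any nodes serving $G$. The node wants a run
  if this credit is less than $2^{-t}r(\tau)$. It calls runs of level
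  $m$, height $L$ and target $2^{-g}$.

  \emph{Suppose $G$ is a run}, of level $m$, height $h>0$ and target
  $y$. The node works for $\tau=A_u\upto x$, and has \emph{quota}
  $\kappa=y\,r(\tau)/10$. Consider the atoms delivered to $G$ before
  stage $u$ that belong to $\Lambda^Z$ for $Z\succ\sigma$. By
  \eqref{atom}, this set depends only on $\sigma$. We say that $\sigma$
  \emph{passes} if these atoms weigh less than $y$, and those among
  them that were delivered for $\tau$ weigh less than $\kappa$. The
  node wants a run if $\sigma$ passes and the targets of its runs that
  have returned so far, under all its guesses, add up to less than
  $\kappa$. It calls runs of level $m$, height $h-1$ and target
  $2^{-g}\kappa$. When one of them returns, all the atoms it holds are
  delivered to $G$ for $\tau$.

  \medskip
  This completes the construction, which is computable. We record some
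  consequences of the stack discipline.

  A task node that has no run on the stack and does not want one stays
  in that state until its guess changes. Indeed, it is on top of the
  stack when it enters the state, and modules that start later cannot
  enumerate into $B$ the stages then counted in its credit. It follows
  that a module is already on top when it makes a call or takes a
  token. We obtain the following facts.
  \begin{enumerate}
  \item[(S1)] Any two spans are nested or disjoint. An interval that
    enters $B$ at or after the end of a span either contains that span
    or is disjoint from it.
  \item[(S2)] While a module remains on the stack, no number less than
    or equal to its start enters $A$, $B$ or $E$.
  \item[(S3)] Suppose a run returns at stage $s$. If $s\in A$, then an
    interval containing the whole span of the run enters $A$ after
    stage $s$. If $s\notin A$, then $A_s\upto s=A\upto s$, so the
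    certificate is contained in $W^A$. The second case holds whenever
    the calling node is permanent.
  \item[(S4)] At any stage, the targets of all runs that have been
    called and have not returned, including removed runs, add up to at
    most $2$.
  \item[(S5)] Suppose an atom in $\Lambda^Z$ is created while a run
    called by a task node of the same strategy is on the stack. Then
    the guess of that node is an initial segment of $Z$.
  \end{enumerate}
  For (S3), a node that later enumerates $s$ into $A$ has kept its
  token since before stage $s$. It is not removed when the run returns,
  so it lies beneath the run, and hence beneath the calling node. For
  (S4), a guess made at stage $g$ gives rise to at most one such run,
  of target at most $2^{-g}$. For (S5), when the atom $z$ is created
  both guesses in question are initial segments of $C_z$, and the lower
  node has the shorter guess.

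  \begin{claim}\label{path}
    Every job has a permanent node, and every permanent module acts
    only finitely often. All the requirements $P_{V,k}$ and $N_{V,k}$
    are met.
  \end{claim}

  Consider a permanent module. No module beneath it acts after its
  start. If it is a call, it acts at most once.

  Suppose it is a $P$-node and gives up a token at stage $s$. No number
  below $s$ enters $B$ afterwards, so the token is in $V^B$. All its
  tokens have the same positive weight and $w(V^B)\leq k$, so it has a
  last token. That token is outside $E\cup V^B$. The argument for an
  $N$-node is the same, since such a node does not itself change
  $B\oplus E$.

  Suppose it is a task node. Its guess settles, and after that all its
  runs have the same positive target. By (S3), each of these runs that
  returns contributes a certificate of at least half that weight to
  $W^A$. The certificates lie in disjoint spans. As $w(W^A)\leq k$,
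  only finitely many of the runs return, so the node acts finitely
  often.

  Once a permanent module has stopped acting, the position directly
  above it is eventually filled for good, either by its last call or by
  a node. By induction, every position has a permanent occupant. A call
  that is not a node sits directly on a node, or on a run that sits
  directly on a node. So there are infinitely many permanent nodes, and
  they are assigned to the jobs in order. This proves
  Claim~\ref{path}.

  By (S2), infinitely many stages lie outside $A\cup B$. If $s\notin A$
  then $E\upto s=E_s\upto s$, so $E\leq_T A$. Each $P$-node has at most
  one token outside $E$, so the $P$-tokens outside $E$ form an
  $E$-computable set of $w$-weight at most $2$. By Claim~\ref{path}, no
  $B$-c.e.\ set of finite weight contains it. Hence $E\nlr B$ by
  Theorem~\ref{cover}. The $N$-tokens outside $A$ show in the same way
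  that $A\nlr B\oplus E$.

  \begin{claim}\label{BA}
    $B\lr A$.
  \end{claim}

  Say that $t$ is \emph{cleared} if, after $t$ has entered $B$, some
  interval containing $t$ is enumerated into $A$. Let $I$ be the set of
  stages that are never cleared. Then $\omega\setminus B\subseteq I$.
  Moreover, $t\in I$ if and only if there is an $s>t$ such that
  $s\notin A$ and $t$ has not been cleared before stage $s$. So $I$ is
  $A$-c.e. The strings attached to stages in $I$ include all initial
  segments of $B$, and $b(\omega\setminus B)\leq 1$. By
  Theorem~\ref{cover}, it is enough to show that $b(I\cap B)$ is
  finite.

  Call a run \emph{final} if it returns at a stage outside $A$. By
  (S3), each element of $I\cap B$ is first put into $B$ by a final run.
  The live stages that a run of target $y$ puts into $B$ have weight at
  most $2\eps y$. This is at most $4\eps$ times the weight of its
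  certificate.

  We check that distinct final runs have disjoint certificates. Suppose
  that an atom $z$ lies in the certificates of two runs $G'$ and $G$,
  and that $G'$ held it first. Then $z$ was delivered to $G$ by a node
  with some start $u$, for a string $\tau=A_u\upto x$, and $G'$
  returned while this node was on the stack. Since $z$ is in the
  certificate of $G$, some interval containing a number below $u$
  entered $A$ after stage $u$. By (S2), this happened after the
  delivery. So the interval contains the stage at which $G'$ returned,
  and $G'$ is not final.

  The certificates of final runs are contained in $W^A$. So a strategy
  with start $t$ contributes at most $4\eps k=4\cdot 2^{-t}$ to
  $b(I\cap B)$. Summing over $t$ proves Claim~\ref{BA}.

  \begin{claim}\label{beta}
    $\beta(\omega\setminus B)\leq 6$.
  \end{claim}

  We look at the situation at the end of an arbitrary stage, and show
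  that the $\beta$-weight $T$ of the live stages is at most $6$. Call a
  module \emph{standing} if its start is live. Call a run
  \emph{complete} if it is standing and has returned. By (S1), a
  standing call that has returned still has the mass it had on
  returning. In particular, a complete run of positive height and
  target $y$ has mass greater than $2\eps y$.

  Fix a strategy, with start $t$, and a standing supply $S$ of positive
  level in it. Let $G$ be $S$ or a run owned by $S$. Consider the
  complete runs of positive height that are owned by $S$ and whose
  spans are contained in the span of $G$. Let $n(G)$ be the total
  target of the supplies that they called. We show by induction on $h$
  that if $G$ is a complete run of height $h$, then
  \begin{equation}\label{share}
    n(G)\leq(1-2^{-h})\mass(G).
  \end{equation}
  For $h=0$ both sides are $0$. Let $h>0$, and let $y$ be the target of
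  $G$. The maximal complete runs owned by $S$ and properly inside $G$
  have heights below $h$. Their spans are disjoint from each other and
  from the deposit of $G$. Therefore
  \begin{align*}
    n(G)&\leq\eps y+(1-2^{1-h})(\mass(G)-\eps y)\\
        &=\mass(G)-2^{1-h}(\mass(G)-\eps y).
  \end{align*}
  Since $\mass(G)-\eps y\geq\mass(G)/2$, this gives \eqref{share}.

  Let $\theta=1-2^{-L}$. The maximal complete runs owned by $S$ have
  disjoint spans, so their masses add up to at most $T$. They also add
  up to less than the target of $S$, because $S$ did not require
  attention when the last of them returned. By \eqref{share}, $n(S)$ is
  at most $\theta T$, and at most $\theta$ times the target of $S$.

  For $m<M$, let $X_m$ be the total target of the standing supplies of
  level $m$ in the strategy. Let $X_M=T$. A standing supply of level
  $m<M$ was called by a standing run, whose owner is a standing supply
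  of level $m+1$. That run is either complete or has not returned.
  Hence
  \[
  X_m\leq\theta X_{m+1}+d_m,
  \]
  where $d_m$ is the total target of the strategy's runs of level $m+1$
  that have not returned. The extra weight that the strategy has added
  to live stages is at most $X_0$. By \eqref{param},
  \[
  X_0\leq 2^{-t-2}\,T+\sum_{m<M}d_m.
  \]
  Now sum over all strategies and use (S4). Since the live stages have
  $b$-weight at most $1$, we get $T\leq 1+T/2+2$. This proves
  Claim~\ref{beta}.

  \begin{claim}\label{stock}
    Let $Z\in2^\omega$ and let $G$ be a run with target $y$. The atoms
    of $\Lambda^Z$ that $G$ ever holds weigh at most $2y$. If $G$ has
    positive height, those delivered to it for a given $\tau$ weigh at
    most $y\,r(\tau)/2$.
  \end{claim}

  We use induction on the height. The case of height $0$ is clear, so
  let $G$ have positive height. Call a node \emph{relevant} if it ever
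  delivers an atom of $\Lambda^Z$ to $G$. The targets of the returned
  runs of a node with quota $\kappa$ add up to less than $2\kappa$. By
  induction, the node delivers atoms of $\Lambda^Z$ of total weight at
  most $4\kappa$. By (S5), if a relevant node has start $u$, then
  $Z\upto u$ passes at that node.

  Let $F$ and $F'$ be relevant nodes, with starts $u<u'$. We show that
  $F$ delivers nothing after stage $u'$. This is clear if $F$ has left
  the stack by then, so suppose that $F$ lies beneath $F'$. As $F'$
  serves $G$, the node $F$ has no run on the stack at stage $u'$, and
  so it does not want one. Its guess stays fixed while $F'$ is on the
  stack, and it is an initial segment of the guess under which $F'$
  delivers an atom of $\Lambda^Z$. So the guess of $F$ is $Z\upto u$,
  which passes. The only remaining reason for $F$ not to want a run is
  that it has met its quota. It therefore never calls again.

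  Now take any finite set of relevant nodes, and let $F'$ be the one
  that starts last. All deliveries by the others precede its start
  $u'$, and $Z\upto u'$ passes at $F'$. So the atoms of $\Lambda^Z$
  delivered by these nodes weigh at most $y+4y/10\leq 2y$. If all the
  nodes work for $\tau$, the same argument gives the bound
  $\kappa+4\kappa=y\,r(\tau)/2$. This proves Claim~\ref{stock}.

  \begin{claim}\label{lambda}
    $w(\Lambda^Z)\leq 6$ for every $Z$.
  \end{claim}

  The last run to hold a given atom either never returns, or has height
  $L$ and returns. By (S4) and Claim~\ref{stock}, the atoms of
  $\Lambda^Z$ of the first kind weigh at most $4$. Fix a strategy, with
  start $t$, and let $a$ be the weight of its atoms in $\Lambda^Z$ of
  the second kind. It is enough to show that $a\leq 2^{-t}$.

  Let $\mathcal{G}$ be the set of runs of positive height in this
  strategy that hold an atom of $\Lambda^Z$. Write $\Delta(G)$ for the
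  deposit of $G$. Each atom of the second kind is held by one run of
  each height $1,\dots,L$. So Claim~\ref{stock} gives
  \begin{equation}\label{dep}
    La\leq\frac{2}{\eps}\sum_{G\in\mathcal{G}}\beta(\Delta(G)).
  \end{equation}
  Call a deposit \emph{lost} if it is enumerated into $B$ while the
  owner of its run remains on the stack. We split the sum according to
  whether the deposit is lost.

  For $G\in\mathcal{G}$, all of $\Delta(G)$ is live when any atom held
  by $G$ is created. So $\Delta(G)\subseteq U^Z$ by \eqref{atom}. We
  check that the lost deposits of distinct runs $G,G'\in\mathcal{G}$
  are disjoint. If they meet, then by (S1) we may assume that $G'$ lies
  above the supply $S$ called by $G$. The owner of $G'$ is then $S$ or
  lies above $S$. So $\Delta(G')$ enters $B$ before $S$ returns, and it
  is disjoint from $\Delta(G)$ after all. Hence the lost deposits
  contribute at most $\beta(U^Z)\leq k$ to the sum.

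  Each $G\in\mathcal{G}$ has an owner $S$, and its span lies within
  that of a run of height $L$ called for some string $\tau$ by a node
  serving $S$. By (S5), $\tau\prec Z$. Fix $S$, with start $t_S$, and
  fix $\tau$. Take finitely many of the corresponding $G$ whose
  deposits are not lost. These deposits are disjoint, since runs with
  the same owner do not lie above one another's supplies. Choose the
  $G$ whose deposit was formed last, and let $z$ be an atom that it
  holds. At stage $z$ the supply $S$ is on the stack, so all these
  deposits are live and count towards the credit of $\tau$ at $S$. The
  node serving $S$ beneath $G$ does not require attention at stage $z$,
  so that credit is less than $2^{-t_S}r(\tau)$. Thus the deposits that
  are not lost contribute at most
  \[
  \sum_S 2^{-t_S}\sum_{\tau\prec Z}r(\tau)\leq 2.
  \]

  By \eqref{dep} and \eqref{param},
  $a\leq 2(k+2)/(L\eps)\leq 2^{-t}$. This proves Claim~\ref{lambda}.

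  \begin{claim}\label{R}
    Every requirement $R_e$ is met.
  \end{claim}

  Assume that $\omega\setminus B\subseteq U^C$ and
  $\Lambda^C\subseteq W^A$. There is a permanent call of $R_e$, namely
  its permanent node. Going up the stack through the calls of $R_e$, a
  supply of level $m$ can be followed only by a run of level $m$ and
  height $L$. A run of level $m$ can be followed only by a run of the
  same level and smaller height, or by a supply of level $m-1$. So
  there is a highest permanent call $G$ of $R_e$. It is not a supply of
  level $0$, since those return at once. For each $x$, infinitely many
  permanent nodes for $T_{e,x}$ serve $G$, and none of their runs is
  permanent.

  \emph{Case 1: $G$ is a run of height $0$.} Let $z$ be its atom. The
  calling node never changes its guess again, so that guess is an
  initial segment of $C$. By (S2),
  $[0,z)\setminus B_z\subseteq\omega\setminus B\subseteq U^C$. So
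  $z\in\Lambda^C\subseteq W^A$, and $G$ eventually returns. This case
  is therefore impossible.

  \emph{Case 2: $G$ is a supply.} Let $t$ be its start. Let $H$ be the
  set of $\tau$ for which some finite set of stages outside $B$, lying
  in spans of runs called for $\tau$ by nodes serving $G$, has
  $\beta$-weight at least $2^{-t}r(\tau)$. Then $H$ is $B$-c.e. The
  spans of these runs are pairwise disjoint, so $r(H)\leq 6\cdot 2^t$
  by Claim~\ref{beta}.

  Given $x$, take a permanent node for $T_{e,x}$ that serves $G$ and
  has start at least $x$. Under its final guess it works for
  $C\upto x$. By Claim~\ref{path}, it eventually has no run on the
  stack and does not want one. The stages counted in its credit when it
  reaches this state never enter $B$. So $C\upto x\in H$, and
  Theorem~\ref{cover} gives $C\lr B$.

  \emph{Case 3: $G$ is a run of positive height.} Let $y$ be its
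  target. We first show that, at every stage, the atoms of $\Lambda^C$
  delivered to $G$ so far weigh less than $y$. By Claim~\ref{stock},
  those delivered for initial segments of $A$ weigh at most $y/2$. So
  otherwise there would be finitely many atoms of $\Lambda^C$, of
  weight at least $y/2$, delivered for strings that are not initial
  segments of $A$. They all lie in $W^A$, so $G$ would eventually
  return.

  Let $H$ be the set of $\tau$ for which some finite set of atoms of
  $\Lambda^C$ delivered to $G$ for $\tau$ has weight at least
  $y\,r(\tau)/10$. Then $H$ is $C$-c.e.\ and $r(H)\leq 10$.

  Suppose that $\tau=A\upto x$ is not in $H$. Then
  $\kappa=y\,r(\tau)/10$ is positive. Consider any permanent node for
  $T_{e,x}$ that serves $G$ and has start $u\geq x$. By (S2), it works
  for $\tau$. Its final guess $C\upto u$ passes, by the bound just
  proved and because $\tau\notin H$. So it calls runs until it has met
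  its quota $\kappa$. By (S3), the certificates of its returned runs
  contribute weight at least $\kappa/2$ to $W^A$. There are infinitely
  many such nodes, and their runs have disjoint spans. This contradicts
  $w(W^A)\leq k$. Hence $H$ contains every initial segment of $A$, and
  Theorem~\ref{cover} gives $A\lr C$. This proves Claim~\ref{R}.

  \medskip
  Finally, let $C$ be c.e.\ with $B\lr C\lr A$. By Claims~\ref{beta}
  and~\ref{lambda} and Theorem~\ref{cover}, there are operators $U$ and
  $W$ and a number $k$ such that
  \[
  \omega\setminus B\subseteq U^C,\quad \beta(U^C)\leq k,\quad
  \Lambda^C\subseteq W^A,\quad w(W^A)\leq k.
  \]
  Cutting off at $k$ changes neither $U^C$ nor $W^A$. The requirement
  $R_e$ for $(C,U,W,k)$ then gives $C\lr B$ or $A\lr C$.
\end{proof}

\begin{corollary}
  There are c.e.\ sets $B<_{LR}A$ with no c.e.\ set strictly between
  them under $\lr$. No c.e.\ set in the LR degree of $B$ is Turing
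  comparable with a c.e.\ set in the LR degree of $A$.
\end{corollary}

\begin{proof}
  Take $A$ and $B$ from Theorem~\ref{main}. Clause (2) gives
  $A\nlr B$, so the first assertion follows from (1) and (3). The
  second then follows from Theorem~\ref{weak}.
\end{proof}

\begin{corollary}
  The c.e.\ LR degrees form neither an upper semilattice nor a lower
  semilattice.
\end{corollary}

\begin{proof}
  Take $A$, $B$ and $E$ from Theorem~\ref{main}. Both $B$ and $E$ are
  below both $A$ and $B\oplus E$ under $\lr$. Suppose that a c.e.\ set
  $C$ is a least upper bound of the first pair, or a greatest lower
  bound of the second, among the c.e.\ sets. Then $C$ is above $B$ and
  $E$, and below $A$ and $B\oplus E$. By (3), either $E\lr C\lr B$ or
  $A\lr C\lr B\oplus E$. Both contradict (2).
\end{proof}

The proof of Theorem~\ref{main} uses nothing about the sets $C$ beyond
an effective list of convergent approximations to them. So clause (3)
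can be arranged for all $\omega$-c.e.\ sets $C$ at once. The
$\Delta^0_2$ sets have no such list, and we do not settle whether the
$\Delta^0_2$ LR degrees are dense.

\end{document}
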